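\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{The Cost of Ex Post Incentives in Auctions with Informationally Small Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study single-object auctions with interdependent values in which no bidder's information moves a rival's value by more than $\eta$. We assume diminishing returns to information, but neither single crossing nor a prior. We ask how much welfare must be given up to obtain exact ex post incentive compatibility, and we determine the answer up to factors logarithmic in $1/\eta$, uniformly in the number of bidders. When each bidder's types can be ranked independently of what her rivals know, as with one-dimensional signals or separable values, the worst-case loss is of order $\eta$. Without such a ranking it is of order $\sqrt{\eta}$. Privately known valuation functions are therefore strictly more costly than public ones, even for randomized mechanisms. For two bidders with nearly private values, we give a necessary and sufficient condition for the square root to appear.
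\smallskip

\noindent\textbf{Keywords}: Interdependent Values, Ex Post Implementation, Informational Size, Efficiency\\
\textbf{JEL Classification Numbers:} D44, D82
\end{abstract}

\section{Introduction}

With private values, the second-price auction allocates efficiently whatever the bidders believe about one another. With interdependent values, the corresponding belief-free requirement is ex post incentive compatibility, and it is much harder to reconcile with efficiency. One-dimensional signals must satisfy a single-crossing condition \citep{Maskin1992,DM2000}. With multidimensional signals, efficiency is generically unattainable \citep{JM2001}.

These impossibilities apply however slight the interdependence is. Yet in many markets each participant knows only a little about what the object is worth to the others. Two questions then arise. Does the cost of ex post incentives vanish as bidders become informationally small, and if so, how fast?

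Continuity does not answer the first question. In a large market, individually small signals may together determine all values, so the seller cannot afford to ignore them. Moreover, when many bidders are nearly tied, each may be able to reach the top by concealing good news about her rivals. The known prior-free guarantees that require no form of single crossing and hold for any number of bidders secure at most one half of the optimal welfare.

We address both questions for a single object. Values lie in $[0,1]$, one bidder's type moves a rival's value by at most $\eta$, and rivals' information has diminishing returns. The seller has no prior, and incentive constraints must hold exactly.

In Section \ref{sec:two}, we start with two bidders and values that are perturbations of private values. If the sum of the two perturbations is additively separable in the bidders' types, a deterministic auction loses at most $2\eta$. In every other case the smallest possible loss is of order exactly $\sqrt{\eta}$.

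Our main result, in Section \ref{sec:many}, shows that the same two exponents govern markets of any size. We call an environment ordered if each bidder's types can be ranked by her value independently of the rivals' types. In ordered environments, a lottery over deterministic auctions loses $O(\eta\log^{3}(1/\eta))$, and a loss of order $\eta$ cannot always be avoided. In general environments, a loss of $O(\sqrt{\eta\log(1/\eta)})$ is attainable, and a loss of order $\sqrt{\eta}$ cannot always be avoided. None of these bounds depends on the number of bidders. Since environments with privately known valuation functions are not ordered, the result separates them from environments with public valuation functions.

In Section \ref{sec:discussion}, we illustrate the rates in large markets, discuss the role of diminishing returns, and state what remains open.

\subsection*{Related literature}

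\citet{JMMZ2006} show that in generic multidimensional environments, the only deterministic social choice functions that are ex post implementable are constant. \citet{Bikhchandani2006} shows that nontrivial auctions exist nonetheless, because the seller can keep the object. We quantify how close to efficiency auctions can come once lotteries are also allowed. Our lower bound starts from an observation that is central to these papers and to \citet{Maskin1992}: a bidder's chance of winning can respond to her information essentially only through her own value.

\citet{MP2004,MP2015} show that informational smallness permits efficient allocation. They work with a prior and obtain Bayesian and approximate ex post incentive compatibility. Our notion of smallness is a worst-case counterpart of theirs. \citet{NST2012} obtain exact ex post incentives and approximate optimality in large populations, using a designer who can restrict how agents react to the outcome. Our seller has no such instrument.

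The closest work is on prior-free approximation. \citet{EFFGK2019} introduce submodularity over signals and secure a quarter of the optimal welfare by random sampling. They also show that one half cannot be exceeded. \citet{AT2021} attain one half for binary signals, and \citet{LSZ2022} improve the guarantee for general signals. \citet{Feldman2026} proves that one third is optimal among lotteries over deterministic mechanisms. \citet{EGZ2022} introduce private valuation functions. For that model \citet{EFGMM2023} obtain a constant fraction, and \citet{EFMM2024} obtain one fifth. \citet{Feldman2026} separates private from public valuation functions for deterministic mechanisms under single crossing. We are not aware of an earlier separation for randomized mechanisms under submodularity.

Our mechanisms combine several known devices. The mechanism for general environments follows the ``eating'' mechanism of \citet{EFMM2024}: each bidder's share is computed with her own signal deleted from the rivals' values, and submodularity bounds the sum of the shares. We use a truncated form of the exponential weights of \citet{MT2007}. The mechanism for ordered environments uses random sampling as in \citet{EFFGK2019}, and it looks for a gap below the leading candidates in the spirit of \citet{CHS2014}. Near-optimality when each participant has little influence was established for impartial selection with unweighted votes by \citet{BNV2014}.

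\section{Model}\label{sec:model}

\paragraph{Valuations}

A seller has one object and faces bidders $N=\{1,\ldots,n\}$, where $n\ge2$. Bidder $i$ privately observes a type $t_i$ in an arbitrary set $T_i$. Her value at the profile $t=(t_1,\ldots,t_n)$ is $v_i(t)\in[0,1]$, and her utility is quasilinear. An \emph{environment} $\mathcal{E}$ consists of the sets $T_i$ and the functions $v_i$. We write $M(t)=\max_i v_i(t)$.

\begin{assumption}[Informational size $\eta$]\label{as:small}
For all $i\neq k$, all $t$ and all $t_k'$, we have $|v_i(t_k',t_{-k})-v_i(t)|\le\eta$.
\end{assumption}

\noindent The effect of a bidder's type on her own value is unrestricted, and so is the joint effect of her rivals' types.

To express diminishing returns, let each $T_k$ contain a null type $0_k$. For $D\subset N$, let $v_i^{D}(t)$ be the value of bidder $i$ when the types of all bidders in $D\setminus\{i\}$ are replaced by their null types. We say that the information of $D$ has been \emph{deleted}. A bidder's own type is never deleted from her own value.

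\begin{assumption}[Submodularity]\label{as:sub}
For all $i$ and $t$, the set function $S\mapsto v_i^{N\setminus S}(t)$ on the subsets of $N\setminus\{i\}$ is nondecreasing and submodular.
\end{assumption}

\noindent This holds for nondecreasing valuations that are submodular over signals in the sense of \citet{EFFGK2019}. In particular, it holds when rivals' signals enter additively and the null signal is the least favorable one.

\paragraph{Ordered and General Environments}

The following property turns out to determine the size of the loss.

\begin{defn}
An environment is \emph{ordered} if each $T_i$ has a complete and transitive relation $\succeq_i$ such that $t_i'\succeq_i t_i$ implies $v_i(t_i',t_{-i})\ge v_i(t_i,t_{-i})$ for all $t_{-i}$.
\end{defn}

The standard model, with one-dimensional signals and public nondecreasing valuation functions, is ordered. So is the separable model $v_i(t)=h_i(t_i)+e_i(t_{-i})$, whatever the dimension of the types.

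With \emph{private valuation functions}, a type is a pair $t_i=(s_i,f_i)$, where $s_i$ is a signal and $f_i$ is a function of all signals, and $v_i(t)=f_i(s_1,\ldots,s_n)$. This environment is typically not ordered, since which of two functions yields the higher value may depend on the rivals' signals.

\paragraph{Mechanisms}

A direct mechanism specifies winning probabilities $x_i(t)\ge0$ with $\sum_i x_i(t)\le1$, and payments $p_i(t)$. It is \emph{ex post incentive compatible} if for all $i$, $t$ and $t_i'$,
\[
v_i(t)x_i(t)-p_i(t)\ge v_i(t)x_i(t_i',t_{-i})-p_i(t_i',t_{-i}).
\]
It is \emph{individually rational} if the left-hand side is always nonnegative. We use the following version of the characterization in \citet{Myerson1981}.

\begin{lem}\label{lem:ic}
There are payments that make the allocation rule $x$ ex post incentive compatible if and only if, for all $i$, $t$ and $t_i'$,
\begin{equation}
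v_i(t_i',t_{-i})>v_i(t)\quad\Longrightarrow\quad x_i(t_i',t_{-i})\ge x_i(t).\label{eq:mon}
\end{equation}
The payments can then be chosen to be nonnegative and individually rational.
\end{lem}

\noindent Proofs not given in the text are in Appendix \ref{app}. We call a rule satisfying \eqref{eq:mon} \emph{monotone}. The \emph{loss} of an environment is
\[
L(\mathcal{E})=\inf_{x\text{ monotone}}\ \sup_{t}\ \Big[M(t)-\sum_i x_i(t)v_i(t)\Big].
\]
A bound that holds at every profile also bounds the expected loss under every prior.

\section{Two Bidders}\label{sec:two}

The two rates can already be seen with two bidders. In this section $t_i=(u_i,\theta_i)\in[0,1-\eta]\times\Theta_i$, where $\Theta_i$ is arbitrary and $\eta\in(0,1)$, and
\begin{equation}
v_i(t)=u_i+\eta\,g_i(\theta_1,\theta_2),\qquad g_i:\Theta_1\times\Theta_2\to[0,1].\label{eq:two}
\end{equation}
Assumption \ref{as:small} holds, and Assumption \ref{as:sub} will not be needed.

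\subsection{A Random Handicap}

Let $\bar v_i(t_i)$ be the supremum of $v_i$ over the rival's type. The seller draws $\xi$ uniformly from $[-\sqrt\eta,\sqrt\eta]$. Bidder 1 wins if $v_1>\bar v_2+\xi$, bidder 2 wins if $v_2>\bar v_1-\xi$, and otherwise the seller keeps the object.

\begin{prop}\label{prop:handicap}
Every environment of the form \eqref{eq:two} satisfies $L(\mathcal{E})\le2\sqrt\eta$.
\end{prop}

\begin{proof}
We have $v_i\le\bar v_i\le v_i+\eta$, so the two winning conditions are incompatible. Each bidder faces a threshold that does not depend on her type, so the rule is monotone. A winner's value is at least $M-\sqrt\eta$. The object is unsold only if $|\xi-(v_1-v_2)|\le\eta$, which has probability at most $\sqrt\eta$.
\end{proof}

\subsection{When the Square Root Is Necessary}

Let $G=g_1+g_2$. For $a,a'\in\Theta_1$ and $b,b'\in\Theta_2$, consider the interaction term
\begin{equation}
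\kappa=G(a,b')-G(a,b)+G(a',b)-G(a',b').\label{eq:kappa}
\end{equation}
The function $G$ is additively separable if and only if all these terms vanish. Otherwise one of them is positive, since exchanging $a$ and $a'$ reverses the sign.

\begin{prop}\label{prop:two}
Consider an environment of the form \eqref{eq:two}.
\begin{enumerate}
\item[(i)] If $G$ is additively separable, a deterministic monotone rule loses at most $2\eta$.
\item[(ii)] If $\kappa>0$ in \eqref{eq:kappa} and $\eta<2^{-10}\kappa$, then $L(\mathcal{E})\ge\sqrt{\kappa\eta}/20$.
\end{enumerate}
\end{prop}

Thus for fixed $g_1,g_2$ and $\eta\to0$, the loss is of order $\sqrt\eta$ if and only if $g_1+g_2$ is not additively separable.

\begin{example}\label{ex:product}
Let $\Theta_1=\Theta_2=\{0,1\}$, and let
\[
v_1=u_1+\eta\,\theta_1\theta_2,\qquad v_2=u_2.
\]
Bidder 2 knows whether the object has some minor feature, and bidder 1 knows whether she cares about that feature. Here $\kappa=1$ for a suitable choice of $a,a',b,b'$. Assumption \ref{as:sub} holds with null types $(0,0)$.
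\end{example}

\paragraph{Intuition}

Suppose a bidder's type changes while her value stays the same. Then her winning probability is essentially unchanged. If the auction is nearly efficient, the object is almost always sold, so her rival's winning probability is almost unchanged as well.

Now make four such changes in Example \ref{ex:product}, starting from $(\theta_1,\theta_2)=(1,0)$. The feature appears, and $v_1$ rises by $\eta$. Bidder 1 stops caring about it, with $u_1$ adjusted to keep her value fixed. The feature disappears. Finally bidder 1 cares again. We are back at $(1,0)$ with $v_1$ higher by $\eta$, but $x_1$ has risen by no more than a multiple of the loss $L$.

Hence $v_1$ must travel a distance of order $\eta/L$ before the object can pass from bidder 2 to bidder 1. The misallocation along the way is also of order $\eta/L$, so $L$ is at least of order $\sqrt\eta$.

\section{Many Bidders}\label{sec:many}

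We now allow any number of bidders. Let $L_{\mathrm{gen}}(n,\eta)$ be the supremum of $L(\mathcal{E})$ over all environments with $n$ bidders that satisfy Assumptions \ref{as:small} and \ref{as:sub}. Let $L_{\mathrm{ord}}(n,\eta)$ be the supremum over those that are also ordered.

\begin{thm}\label{thm:main}
Let $n\ge2$ and $0<\eta<2^{-10}$. Then
\begin{align}
\frac{\eta}{4}\ &\le\ L_{\mathrm{ord}}(n,\eta)\ \le\ \eta\cdot\min\big\{n-1,\ 25\lceil\ln(1/\eta)\rceil^{3}\big\},\label{eq:ord}\\
\frac{\sqrt\eta}{20}\ &\le\ L_{\mathrm{gen}}(n,\eta)\ \le\ 2\sqrt{\eta\cdot\min\big\{\ln n,\ 2\ln(1+1/\eta)\big\}}.\label{eq:gen}
\end{align}
The upper bound in \eqref{eq:ord} is guaranteed by a lottery over deterministic monotone rules.
\end{thm}

For fixed $n$, the two losses are of order exactly $\eta$ and $\sqrt\eta$. Uniformly in $n$, this is true up to factors logarithmic in $1/\eta$.

The main step is the upper bound in \eqref{eq:ord}. If the seller knew a short list of serious contenders, she could delete their information and let them compete on the remaining values. This would cost only $\eta$ per contender. But the list must itself be computed from the reports, so a contender might manipulate it. We select the largest short list that leads the other bidders by a clear margin after its own information has been deleted, and we show that the winner cannot alter this list by reporting a higher type. Random bonuses ensure that such a list is very likely to exist unless many bidders are nearly efficient. In that case a small random sample contains one of them.

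\begin{rem}[Private and public valuation functions]
Let signals be binary. Call a valuation function admissible if it is nondecreasing and submodular, takes values in $[0,1]$, and is moved by at most $\eta$ by each rival's signal. For any publicly known profile of admissible functions, the upper bound in \eqref{eq:ord} applies. If the functions are private and may be any admissible ones, the environment contains Example \ref{ex:product}, and the loss is at least $\sqrt\eta/20$. The ratio of the private loss to the worst public loss therefore tends to infinity as $\eta\to0$, uniformly in $n$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:main}}

\paragraph*{Lower Bounds}

Adding bidders who have a single type and value zero does not change the loss, so it suffices to take $n=2$. The lower bound in \eqref{eq:gen} is then Proposition \ref{prop:two}(ii) applied to Example \ref{ex:product}.

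For \eqref{eq:ord}, let $T_1=\{0,1\}$, let bidder 2 have a single type, and set
\[
v_1=\tfrac12+\varepsilon t_1,\qquad v_2=\tfrac12-\tfrac\eta2+\eta t_1,\qquad 0<\varepsilon<\tfrac\eta2.
\]
This environment is ordered and satisfies both assumptions. A monotone rule has $x_1(1)\ge x_1(0)$. It loses at least $(1-x_1(0))\eta/2$ at $t_1=0$, and at least $x_1(0)(\eta/2-\varepsilon)$ at $t_1=1$. One of these is at least $\eta/4-\varepsilon/2$. Now let $\varepsilon\to0$.

\paragraph*{Deleting Information}

Submodularity enters the upper bounds only through two standard inequalities \citep[see][]{EFFGK2019,EGZ2022,LSZ2022}.

\begin{lem}\label{lem:delete}
Fix $i$ and $t$.
\begin{enumerate}
\item[(i)] $\sum_{k\neq i}\big(v_i(t)-v_i^{\{k\}}(t)\big)\le1$.
\item[(ii)] If a random set $B$ contains each $k\neq i$ with probability at most $\eta^2$, then $v_i^{B}(t)\ge v_i(t)-\eta$ with probability at least $1-\eta$.
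\end{enumerate}
\end{lem}

\paragraph*{The Short-List Auction}

Consider an ordered environment. We break all ties by index. A deterministic rule is monotone if a bidder who wins with $t_i$ also wins with every $t_i'\succeq_i t_i$. Indeed, by completeness, a strictly higher value implies $t_i'\succeq_i t_i$.

Awarding the object to the bidder with the highest $v_i^{N}(t)$ is such a rule, and it loses at most $(n-1)\eta$. For the other upper bound in \eqref{eq:ord}, set
\[
m=\lceil\ln(1/\eta)\rceil,\qquad h=2m^2\eta,\qquad\sigma=3h,\qquad K=4m\sigma.
\]
Before seeing the reports, the seller makes the following independent draws. She places each bidder in a \emph{reserve} $B$ with probability $\eta^2$, and we write $A=N\setminus B$. She also draws an exponential variable $E_i$ with mean $\sigma$ for each bidder. For $i\in A$ and $D\subset A$, define the \emph{score}
\[
z_i(D)=v_i^{B\cup D}(t)+\min\{E_i,K\}.
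\]
Deleting one more bidder weakly lowers each score, by at most $\eta$. Hence, whenever $|D|,|D'|\le m$,
\begin{equation}
z_i(\emptyset)-m\eta\le z_i(D)\le z_i(\emptyset)\qquad\text{and}\qquad|z_i(D)-z_i(D')|\le m\eta.\label{eq:close}
\end{equation}
We call $D\subset A$ a \emph{short list} if $1\le|D|\le m$ and
\begin{equation}
z_i(D)>z_k(D)+m\eta\qquad\text{for all }i\in D\text{ and }k\in A\setminus D.\label{eq:list}
\end{equation}

\begin{lem}\label{lem:nested}
Of any two short lists, one contains the other.
\end{lem}

\begin{proof}
Suppose $D$ and $D'$ are short lists with $i\in D\setminus D'$ and $k\in D'\setminus D$. By \eqref{eq:close} and \eqref{eq:list},
\[
z_i(D)>z_k(D)+m\eta\ge z_k(D')>z_i(D')+m\eta\ge z_i(D),
\]
which is impossible.
\end{proof}

If a short list exists, the \emph{short-list auction} takes the largest one, $D^*$, and awards the object to the member with the highest score $z_i(D^*)$. If none exists, it awards the object to the member of $B$ with the highest $v_i^{B}(t)$. If $B$ is also empty, the seller keeps the object.

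\begin{lem}\label{lem:truthful}
For every realization of the draws, the short-list auction is monotone.
\end{lem}

\begin{proof}
Suppose $i$ wins at $t$, and let $t'=(t_i',t_{-i})$ with $t_i'\succeq_i t_i$.

If $i\in B$, no score depends on her type, so there is still no short list at $t'$. The number $v_i^B$ weakly rises, and $v_k^B$ is unchanged for $k\neq i$. Hence $i$ still wins.

Now suppose $i\in D^*$. For every set $D$ that contains $i$, passing to $t'$ weakly raises $z_i(D)$ and leaves $z_k(D)$ unchanged for all $k\neq i$. So $D^*$ is still a short list, and $i$ is still its leader. By Lemma \ref{lem:nested}, it remains to exclude a short list $D'\supsetneq D^*$ at $t'$.

Suppose there is one. Since $i\in D'$, the inequalities \eqref{eq:list} for $D'$ that do not involve bidder $i$ also hold at $t$. Pick $\ell\in D'\setminus D^*$. At the profile $t$, for every $k\in A\setminus D'$,
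\[
z_i(D')\ge z_i(D^*)-m\eta>z_\ell(D^*)\ge z_\ell(D')>z_k(D')+m\eta.
\]
The four steps use, in order, \eqref{eq:close}, the fact that $D^*$ is a short list, the inclusion $D^*\subset D'$, and the inequality \eqref{eq:list} for the pair $(\ell,k)$. So $D'$ is a short list at $t$, which contradicts the maximality of $D^*$.
\end{proof}

\paragraph*{Welfare of the Short-List Auction}

If there is no short list although $A$ is nonempty, the leading scores must be bunched together. Exponential bonuses make this unlikely.

\begin{lem}\label{lem:spacing}
Consider finitely many variables $Y_i=c_i+E_i$, at least $m+1$ in number, where the $c_i$ are constants. Let $Y_{(1)}\ge Y_{(2)}\ge\ldots$ be their order statistics. Then
\[
\mathbb{P}\big[Y_{(1)}-Y_{(m+1)}\le h\big]\le3^{-m}\le\eta.
\]
\end{lem}

The cap $K$ on the bonuses prevents a low-value bidder from winning by luck in a very large market. If at most $\eta^{-3}$ bidders are nearly efficient, the cap is unlikely to bind for any of them, and Lemma \ref{lem:spacing} applies. If more are nearly efficient, the reserve is likely to contain one. This yields the next lemma, which completes the proof of \eqref{eq:ord}.

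\begin{lem}\label{lem:welfare}
At every profile, the expected loss of the short-list auction is at most $25m^3\eta$.
\end{lem}

\paragraph*{A Smooth Rule for General Environments}

In an environment that is not ordered, a bidder can raise her score without raising her value, so the short-list auction need not be monotone. We therefore let a bidder's type affect her own winning probability only through the number $v_i(t)$.

Fix $\beta>0$ and $\nu\in\{0,\eta\}$. For $w\in\mathbb{R}^n$, define $\tau(w)$ and the shares $y_i(w)$ by
\begin{equation}
y_i(w)=\big(e^{(w_i-\tau(w))/\beta}-\nu\big)^{+},\qquad\sum_i y_i(w)=1.\label{eq:shares}
\end{equation}
As a function of $\tau$, the sum is continuous, falls from infinity to zero, and is strictly decreasing where it is positive. So $\tau(w)$ is well defined. It is nondecreasing in $w$. Hence $y_i$ is nonincreasing in $w_k$ for $k\neq i$, and, because the shares sum to one, it is nondecreasing in $w_i$.

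Given $t$, write $v=(v_k(t))_{k\in N}$ and $w^i=(v_k^{\{i\}}(t))_{k\in N}$. The vector $w^i$ contains bidder $i$'s true value, and her rivals' values with her information deleted. Each bidder's share is computed from her own vector, so the shares may sum to more than one. The excess is small.

\begin{lem}\label{lem:overflow}
Let $\lambda=1+\nu/\eta\in\{1,2\}$. At every profile, $\sum_i y_i(w^i)\le e^{\lambda\eta/\beta}$.
\end{lem}

The rule
\[
x_i(t)=e^{-\lambda\eta/\beta}\,y_i(w^i)
\]
is therefore feasible. It is monotone, because $t_i$ enters $w^i$ only through the coordinate $w_i^i=v_i(t)$. Since $w^i\le v$ with equality in coordinate $i$, we have $y_i(w^i)\ge y_i(v)$. Values lie in $[0,1]$, so
\begin{equation}
\sum_i x_i(t)v_i\ \ge\ e^{-\lambda\eta/\beta}\sum_i y_i(v)v_i\ \ge\ \sum_i y_i(v)v_i-\frac{\lambda\eta}{\beta}.\label{eq:smooth}
\end{equation}

First let $\nu=0$. Then $v_i=\tau(v)+\beta\ln y_i(v)$ and $\tau(v)\ge M$. The entropy of $y(v)$ is at most $\ln n$, so $\sum_i y_i(v)v_i\ge M-\beta\ln n$. By \eqref{eq:smooth}, the loss is at most $\beta\ln n+\eta/\beta$. The best choice of $\beta$ gives $2\sqrt{\eta\ln n}$.

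Next let $\nu=\eta$. Every bidder with $y_i(v)>0$ has $v_i>\tau(v)+\beta\ln\eta$. Since no share exceeds one, $M\le\tau(v)+\beta\ln(1+\eta)$. So the loss is at most $\beta\ln(1+1/\eta)+2\eta/\beta$. The best choice of $\beta$ gives $2\sqrt{2\eta\ln(1+1/\eta)}$. This establishes \eqref{eq:gen}, and with it Theorem \ref{thm:main}. \qed

\section{Discussion and Extensions}\label{sec:discussion}

\subsection{Large Markets}

Suppose each value is half private and half an average of the rivals' assessments:
\[
v_i=\frac{u_i}{2}+\frac{1}{2(n-1)}\sum_{k\neq i}f_{ik}(s_k).
\]
Here $u_i\in[0,1]$, the signals $s_k$ may have any dimension, and each $f_{ik}$ takes values in $[0,1]$ and vanishes at the null signal. Bidder $i$ knows $(u_i,s_i)$. Interdependence does not fade as $n$ grows, and an auction that ignored the signals could lose almost $1/2$.

In this market $\eta=1/(2(n-1))$. If the functions $f_{ik}$ are public, the environment is ordered, and Theorem \ref{thm:main} gives a loss of $O(\log^3 n/n)$. If only bidder $i$ knows the functions $f_{ik}$, it gives a loss of $O(\sqrt{\log n/n})$. In both cases exact ex post incentives are compatible with asymptotic efficiency.

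\subsection{Dropping Submodularity}

Suppose we keep Assumption \ref{as:small} and the monotonicity part of Assumption \ref{as:sub}, but allow signals to be complements. The bound $2\sqrt{\eta\ln n}$ remains valid, since Lemma \ref{lem:delete} is not needed when $\nu=0$.

In ordered environments, run the short-list auction with $B=\emptyset$ and $K=\infty$. Lemmas \ref{lem:nested} and \ref{lem:truthful} are unaffected. By Lemma \ref{lem:spacing} and Step 2 in the proof of Lemma \ref{lem:welfare}, a short list exists with probability at least $1-\eta$. By the argument in Step 1 of that proof, the winner's value is then at least $M-m\eta-\max_i E_i$. Since $\mathbb{E}[\max_i E_i]\le\sigma(1+\ln n)$, the loss is at most
\[
\big(6m^2(1+\ln n)+m+1\big)\eta.
\]
So our proofs use submodularity only to remove the dependence on $n$.

\subsection{What Remains Open}

Theorem \ref{thm:main} determines the two exponents, but not the logarithmic factors when $n$ is unbounded. Our mechanisms also require the seller to know a bound $\eta$ on informational size. Finally, the theorem does not determine the best guarantee when a single signal may account for all of a rival's value. For general randomized mechanisms with public submodular valuations and one-dimensional signals, the exact worst-case fraction of the optimal welfare is a separate question, which we do not resolve.

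\appendix

\section{Omitted Proofs}\label{app}

\subsection{Proof of Lemma \ref{lem:ic}}

\begin{proof}
Fix $i$ and $t_{-i}$, and drop them from the notation. Adding the incentive constraints of two types $r$ and $r'$ gives $(v(r')-v(r))(x(r')-x(r))\ge0$. This implies \eqref{eq:mon}.

Conversely, assume \eqref{eq:mon}. Let $X(z)=\sup\{x(r):v(r)<z\}$, with $\sup\emptyset=0$, and let $U(z)=\int_0^zX$. For every type $r$, we have $X(z)\le x(r)$ if $z\le v(r)$, and $X(z)\ge x(r)$ if $z>v(r)$. Hence
\[
U(z)\ge U(v(r))+(z-v(r))\,x(r)\qquad\text{for all }z\in[0,1].
\]
Set $p(r)=v(r)x(r)-U(v(r))$. The right-hand side above is the utility of a bidder with value $z$ who reports $r$. Truthful reporting gives her $U(z)\ge0$. This proves incentive compatibility and individual rationality. Taking $z=0$ shows that $p(r)\ge0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:two}}

\begin{proof}
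(i) Fix $a\in\Theta_1$. By separability we can write $G=\phi(\theta_1)+\psi(\theta_2)$ with $\psi(\theta_2)=G(a,\theta_2)\in[0,2]$. Since $v_1+v_2=u_1+u_2+\eta\phi+\eta\psi$, we may define
\[
\Delta=v_1-\big(u_2+\eta\psi(\theta_2)\big)=\big(u_1+\eta\phi(\theta_1)\big)-v_2.
\]
Award the object to bidder 1 if $\Delta\ge0$, and to bidder 2 otherwise. Each bidder wins when her value passes a threshold that depends only on her rival's type, so the rule is monotone. Moreover, $|\Delta-(v_1-v_2)|=\eta|g_2-\psi|\le2\eta$. The loss is therefore at most $2\eta$.

(ii) Let $x$ be a monotone rule that loses at most $L$ at every profile. Set
\[
k=\big\lceil1/\sqrt{\kappa\eta}\,\big\rceil,\qquad d=k\kappa\eta/2.
\]
Since $\kappa\le4$ and $\eta<2^{-10}\kappa$, we have
\[
k\le\frac{2}{\sqrt{\kappa\eta}},\qquad\frac{\sqrt{\kappa\eta}}{2}\le d\le2k\eta,\qquad4k\eta<\frac14.
\]

\textbf{Step 1: A path of profiles.} Fix a small $\varepsilon>0$. Start at $(\theta_1,\theta_2)=(a,b)$, with $u_1$ and $u_2$ chosen so that $v_1=\frac12-d$ and $v_2=\frac12$. Repeat the following cycle of four moves $k$ times:
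\[
(a,b)\to(a,b')\to(a',b')\to(a',b)\to(a,b).
\]
Each move changes the type of one bidder. When $\theta_2$ changes, adjust $u_2$ so that $v_2$ rises by exactly $\varepsilon$. When $\theta_1$ changes, adjust $u_1$ so that $v_1$ falls by exactly $\varepsilon$.

Each of the $2k$ moves of a bidder changes her rival's value by at most $\eta$. So both values stay within $d+2k\eta+2k\varepsilon$ of $\frac12$, and hence in $[\frac14,\frac34]$ for small $\varepsilon$. In particular, the required numbers $u_i=v_i-\eta g_i$ lie in $[0,1-\eta]$.

In one cycle, the moves of bidder 2 change $v_1$ by
\[
\eta\big[g_1(a,b')-g_1(a,b)+g_1(a',b)-g_1(a',b')\big],
\]
and the moves of bidder 1 change $v_2$ by
\[
-\eta\big[g_2(a,b')-g_2(a,b)+g_2(a',b)-g_2(a',b')\big].
\]
So $v_1-v_2$ rises by $\kappa\eta-4\varepsilon$ per cycle. It starts at $-d$ and ends at $d-4k\varepsilon$, which is positive for small $\varepsilon$.

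\textbf{Step 2: The allocation changes slowly.} Along the path, $M\ge\frac14$ and $M(x_1+x_2)\ge M-L$. Hence
\[
1-4L\le x_1+x_2\le1.
\]
By \eqref{eq:mon}, a move of bidder 1 does not raise $x_1$. Likewise a move of bidder 2 does not lower $x_2$, so it raises $x_1$ by at most $4L$. Over the whole path, $x_1$ rises by at most $8kL$.

\textbf{Step 3: The endpoints.} At the first profile the loss is at least $dx_1$, so $x_1\le L/d$. At the last profile the loss is at least $(d-4k\varepsilon)(1-x_1)$, so $x_1\ge1-L/(d-4k\varepsilon)$. Combining this with Step 2 and letting $\varepsilon\to0$ gives
\[
1\le\frac{2L}{d}+8kL\le\frac{4L}{\sqrt{\kappa\eta}}+\frac{16L}{\sqrt{\kappa\eta}}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:delete}}

\begin{proof}
Let $R=N\setminus\{i\}$, and let $f(S)=v_i^{N\setminus S}(t)$ for $S\subset R$. For $k\in R$, let
\[
\alpha_k=f(\{\ell\in R:\ell\le k\})-f(\{\ell\in R:\ell<k\}).
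\]
These numbers are nonnegative, and they sum to $f(R)-f(\emptyset)\le1$. Adding the members of $S$ in increasing order and using submodularity gives $f(S)\ge f(\emptyset)+\sum_{k\in S}\alpha_k$. Hence, for every set $B$,
\[
0\le v_i(t)-v_i^B(t)=f(R)-f(R\setminus B)\le\sum_{k\in B\cap R}\alpha_k.
\]
Summing over singletons gives (i). In (ii), the right-hand side has expectation at most $\eta^2$, and the claim follows from Markov's inequality.
\end{proof}

\subsection{Proof of Lemma \ref{lem:spacing}}

\begin{proof}
Ties have probability zero. Condition on the set $S$ of indices of the $m$ largest variables and on the values of all the other variables. This determines $y=Y_{(m+1)}$. The variables $Y_i$ with $i\in S$ are then independent, and each has its original law conditioned on $Y_i>y$. By memorylessness, this is the law of $\max\{c_i,y\}$ plus an exponential variable with mean $\sigma$. So each of them is at most $y+h$ with probability at most $1-e^{-h/\sigma}\le\frac13$. All $m$ of them are at most $y+h$ with probability at most $3^{-m}\le e^{-m}\le\eta$.
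\end{proof}

\subsection{Proof of Lemma \ref{lem:welfare}}

\begin{proof}
Fix $t$, and let $j$ be a bidder with $v_j(t)=M$. Set
\[
\Lambda=K+h+\eta,\qquad C=\{i\in N:v_i(t)\ge M-\Lambda\}.
\]
Let $F$ be the event that $j\in A$ and $v_j^B\ge M-\eta$. This event depends only on $B$. By Lemma \ref{lem:delete}(ii), it fails with probability at most $\eta^2+\eta\le2\eta$.

\textbf{Step 1: A winner from a short list is nearly efficient.} Suppose $F$ holds and a short list exists. By \eqref{eq:list}, the winner $i$ has the highest score $z_k(D^*)$ among all $k\in A$. Using \eqref{eq:close},
\[
v_i(t)+K\ge z_i(D^*)\ge z_j(D^*)\ge z_j(\emptyset)-m\eta\ge M-\eta-m\eta.
\]
Since $m\eta\le h$, this gives $v_i(t)\ge M-\Lambda$.

\textbf{Step 2: Without a short list, the leading scores are bunched.} Suppose $A$ is nonempty and no short list exists. Then $|A|\ge m+1$, since otherwise $A$ itself would be a short list. Let $z_{(1)}\ge z_{(2)}\ge\ldots$ be the sorted scores $z_i(\emptyset)$. If $z_{(r)}-z_{(r+1)}>2m\eta$ for some $r\le m$, then by \eqref{eq:close} the first $r$ bidders form a short list. Therefore
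\[
z_{(1)}-z_{(m+1)}\le2m^2\eta=h.
\]

\textbf{Step 3: The case $|C|\le\eta^{-3}$.} Condition on a set $B$ for which $F$ holds. Every $i\in A\setminus C$ has
\[
z_i(\emptyset)<M-\Lambda+K=M-\eta-h\le z_j(\emptyset)-h\le z_{(1)}-h.
\]
So if no short list exists, Step 2 implies that the $m+1$ highest scores belong to members of $A\cap C$ and lie within $h$ of each other. One of two events must then occur. The first is that $E_i>K$ for some $i\in C$. This has probability at most $\eta^{-3}e^{-4m}\le\eta$. The second is that the $m+1$ largest of the variables $v_i^B+E_i$, $i\in A\cap C$, lie within $h$ of each other. This has probability at most $\eta$ by Lemma \ref{lem:spacing}.

Removing the conditioning and using Step 1, with probability at least $1-4\eta$ there is a winner whose value is at least $M-\Lambda$.

\textbf{Step 4: The case $|C|>\eta^{-3}$.} The set $B\cap C$ is empty with probability at most $(1-\eta^2)^{|C|}\le e^{-1/\eta}\le\eta$. If it is nonempty, let $i$ be its smallest member. Conditional on the identity of $i$, each other bidder belongs to $B$ with probability either $0$ or $\eta^2$. So by Lemma \ref{lem:delete}(ii), $v_i^B\ge M-\Lambda-\eta$ except with probability at most $\eta$.

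Suppose this inequality and $F$ both hold, which has probability at least $1-4\eta$. If a short list exists, Step 1 applies. If none exists, the winner $k\in B$ satisfies
\[
v_k(t)\ge v_k^B\ge v_i^B\ge M-\Lambda-\eta.
\]

\textbf{Step 5: Conclusion.} In both cases, with probability at least $1-4\eta$ there is a winner whose value is at least $M-\Lambda-\eta$. The loss never exceeds one. So the expected loss is at most
\[
\Lambda+5\eta=(24m^3+2m^2+6)\,\eta\le25m^3\eta,
\]
where the last inequality uses $m\ge7$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:overflow}}

\begin{proof}
The epigraph of $\tau$ is the set
\[
\Big\{(w,r):\ \sum_k\big(e^{(w_k-r)/\beta}-\nu\big)^{+}\le1\Big\}.
\]
This set is convex, so $\tau$ is a convex function. It is also nondecreasing and satisfies $\tau(w+c\mathbf{1})=\tau(w)+c$. Hence any subgradient $q$ of $\tau$ at $v$ is nonnegative and sums to one.

Let $\delta_i=\tau(v)-\tau(w^i)$. Since $v-\eta\mathbf{1}\le w^i\le v$, we have $0\le\delta_i\le\eta$. The subgradient inequality gives $\delta_i\le\sum_k q_k(v_k-w_k^i)$. By Lemma \ref{lem:delete}(i),
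\[
\sum_i\delta_i\le\sum_k q_k\sum_{i\neq k}\big(v_k(t)-v_k^{\{i\}}(t)\big)\le1.
\]

Write $y_i=y_i(v)$. We have $w_i^i=v_i$ and $e^{(v_i-\tau(v))/\beta}\le y_i+\nu$. So \eqref{eq:shares} implies
\[
y_i(w^i)\le y_i+(y_i+\nu)\big(e^{\delta_i/\beta}-1\big).
\]
By convexity of the exponential, $e^{\delta_i/\beta}-1\le(\delta_i/\eta)(e^{\eta/\beta}-1)$. Summing over $i$, and using $\delta_i\le\eta$, $\sum_iy_i=1$ and $\sum_i\delta_i\le1$, we obtain
\[
\sum_i y_i(w^i)\le1+\Big(1+\frac{\nu}{\eta}\Big)\big(e^{\eta/\beta}-1\big)=1+\lambda\big(e^{\eta/\beta}-1\big)\le e^{\lambda\eta/\beta}.
\]
The last step is Bernoulli's inequality.
\end{proof}

\end{document}
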